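\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\title[Counting $\SL_2$-indecomposables by finite differences]
{Counting $\SL_2$-indecomposables in characteristic $2$ by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_k$ be the number of indecomposable summands in the $k$th tensor power of the natural representation of $\SL_2$ in characteristic $2$, and put $\delta=\log_4(8/3)$. Larsen proved that $b_{2k}\sim\omega(k)k^{-\delta}4^k$, with $\omega$ smooth, positive, and multiplicatively periodic. We give a short elementary proof, based on the fact that $4^{-k}b_{2k}$ and all of its finite differences satisfy essentially the same recurrence with non-negative coefficients. We also deduce an asymptotic formula for the powers of every non-trivial tilting representation.
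\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field of characteristic $2$, and write $G$ for $\SL_2$ over this field and $V$ for its natural representation. For a representation $W$ of $G$, let $b_k^{G,W}$ count the summands in a decomposition of $W^{\otimes k}$ into indecomposables. We abbreviate $b_k^{G,V}$ to $b_k$. The order of magnitude of $b_k$ is the subject of \cite[Question 6.1]{COT}, where a heuristic of Etingof suggests the answer $k^{-\delta}2^k$, with
$$\delta=\frac32-\frac{\log 3}{2\log 2},\qquad\text{that is,}\qquad 4^{-\delta}=\frac38.$$
Larsen \cite[Theorem 1.1]{Larsen} confirmed this and found an asymptotic formula. Our aim is to give a simple proof of his theorem, which we obtain with an error term.

\begin{thm}
\label{Main}
There is a smooth function $\omega\colon(0,\infty)\to(0,\infty)$ satisfying $\omega(4y)=\omega(y)$ such that, for $k\ge1$,
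$$b_{2k-1}=b_{2k}=\omega(k)k^{-\delta}4^k\bigl(1+O(k^{-1/3})\bigr).$$
\end{thm}

We have corrected two misprints in the statement in \cite{Larsen}. There $b_{2k}$ is paired with $b_{2k+1}$, but the sequence $b_1,b_2,\ldots$ begins $1,1,3,3,9,9,29,29$. The domain of $\omega$ is given there as $\R$, although the function is constructed on $(0,\infty)$; continuity at $0$ would force it to be constant.

We obtain $\psi(y)=\omega(y)y^{-\delta}$ by rescaling the sequence $B(k)=4^{-k}b_{2k}$. Let $\Delta f(k)=f(k+1)-f(k)$, and put $B_r=\Delta^rB$. The proof rests on the identity
\begin{equation}
\label{recurrence}
B_r(k+r+1)=4^{-\delta-r}\sum_m p_{k,m}B_r(m),
\end{equation}
where $m\mapsto p_{k,m}$ is a probability distribution which is concentrated near $k/4$ and \emph{does not depend on $r$}. Since the coefficients are non-negative, one induction bounds every $|B_r(k)|$ above by a multiple of $k^{-\delta-r}$ and bounds $B(k)$ below by a positive multiple of $k^{-\delta}$. The bound on $B_{r+1}$ then allows us to replace the average in \eqref{recurrence} by a single value of $B_r$. It follows that the rescalings of each $B_r$ converge, and the limits are $\psi$ and its successive derivatives. Apart from calculus, the argument needs only Donkin's description of the tilting modules and the usual tail bound for the binomial distribution.

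Earlier treatments pass through generating functions. Larsen computes the multiplicities of the individual summands, approximates them using a theta series, and compares discrete with continuous infinite convolutions. This also expresses $\psi$ as a convolution built from theta series, a description which is not part of the theorem and which we do not rederive. Coulembier, Etingof, Ostrik, and Tubbenhauer \cite{CEOT} independently found the order of magnitude of $b_k$ in every positive characteristic, and the periodic factor in characteristic $2$, using a Mahler equation and Tauberian arguments. Lahiri and Sheu \cite{LS} prove the analogue of Theorem~\ref{Main} in odd characteristic by Mellin transforms and singularity analysis, with a separate heat kernel and convolution argument for the positivity of $\omega$.

The case $r=0$ of \eqref{recurrence} is not new: it is the characteristic $2$ functional equation of \cite{CEOT}, written in terms of coefficients. First differences also play a role in that paper, through the inequality $b_{k+2}\le4b_k$. The idea of deriving periodic asymptotics from a recurrence with concentrated weights is familiar from the analysis of algorithms; see for instance \cite{JLL}. What we add is the use of \eqref{recurrence} for all $r$ at once, so that the existence, smoothness, and positivity of $\omega$ come from the same estimate.

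The proof of Theorem~\ref{Main} occupies \S\S2--4. In \S5, which is not needed for that proof, we use the bounds on the $B_r$ to find an asymptotic formula for $b_k^{G,W}$ when $W$ is any non-trivial tilting representation. This problem is left open in \cite{Larsen}, where a lower bound is proved.

\section{Tilting representations and the recurrence}

We use the following standard facts \cite{Donkin}, \cite[Chapter II.E]{Jantzen}. The indecomposable tilting modules $T(n)$ of $G$ are indexed by their highest weights $n\in\N=\{0,1,2,\ldots\}$, and tensor products of tilting modules are direct sums of the $T(n)$. In characteristic $2$, we have $T(1)=V$ and $T(2)=V^{\otimes2}$, and Donkin's tensor product formula \cite[Proposition 2.1]{Donkin} reads
\begin{equation}
\label{Donkin}
T(2n+1)\cong V\otimes T(n)^{(1)},\qquad T(2n+2)\cong V^{\otimes2}\otimes T(n)^{(1)}
\end{equation}
for all $n\in\N$. Here $(1)$ denotes the Frobenius twist, which acts on formal characters by $t\mapsto t^2$.

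We write formal characters as polynomials in $x=(t+t^{-1})/2$. Thus $V$ has character $2x$, and twisting replaces $x$ by $2x^2-1$. The character of $T(n)$ has degree $n$, so these characters form a basis of $\R[x]$. Let $\nu\colon\R[x]\to\R$ be the linear functional taking the value $1$ on each of them. Applied to the character of a tilting module, $\nu$ counts indecomposable summands. In particular $b_k=\nu((2x)^k)$, so
\begin{equation}
\label{moments}
B_r(k)=\nu\bigl(x^{2k}(x^2-1)^r\bigr).
\end{equation}

For every $f\in\R[x]$,
\begin{equation}
\label{twist}
\nu\bigl(2xf(2x^2-1)\bigr)=\nu\bigl(4x^2f(2x^2-1)\bigr)=\nu(f),
\end{equation}
because by \eqref{Donkin} all three expressions equal $1$ when $f$ is the character of $T(n)$. Every odd polynomial has the form $2xf(2x^2-1)$, so
\begin{equation}
\label{odd}
\nu(g)=\nu(2xg)\qquad\text{if $g$ is odd.}
\end{equation}
Taking $g=(2x)^{2k-1}$ gives $b_{2k-1}=b_{2k}$.

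For $k\ge1$ and $m\in\N$, put
$$p_{k,m}=\frac{2^{1-k}}3\left(\binom k{2m}+2\binom k{2m-1}\right).$$
These numbers are non-negative and vanish for $m>(k+1)/2$. The sums of $\binom kj$ over even $j$ and over odd $j$ both equal $2^{k-1}$, so $\sum_mp_{k,m}=1$.

\begin{prop}
The identity \eqref{recurrence} holds for all $k\ge1$ and $r\ge0$.
\end{prop}

\begin{proof}
Let $f(x)=2^{-k}(1+x)^k(x^2-1)^r$. Since $(2x^2-1)^2-1=4x^2(x^2-1)$,
$$4x^2f(2x^2-1)=4^{r+1}x^{2(k+r+1)}(x^2-1)^r.$$
By \eqref{moments} and \eqref{twist},
$$4^{r+1}B_r(k+r+1)=\nu(f)=2^{-k}\sum_{j=0}^k\binom kj\nu\bigl(x^j(x^2-1)^r\bigr).$$
The last factor equals $B_r(m)$ if $j=2m$, and by \eqref{odd} it equals $2B_r(m)$ if $j=2m-1$. The right hand side is therefore $\frac32\sum_mp_{k,m}B_r(m)$. Dividing by $4^{r+1}$ and using $4^{-\delta}=3/8$ gives \eqref{recurrence}.
\end{proof}

\section{Discrete derivatives}

We first record that averaging a slowly varying sequence against $p_{k,m}$ is nearly the same as evaluating it at $k/4$. Implicit constants may depend on fixed data such as $r$, $\alpha$, and $f$.

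\begin{lem}
\label{average}
Let $\alpha>0$, and let $f\colon\N\to\R$ be a bounded function with $\Delta f(m)=O(m^{-\alpha-1})$. If $k\to\infty$ and $l=k/4+O(1)$ is an integer, then
$$\sum_mp_{k,m}f(m)=f(l)+O(k^{-\alpha-1/3}).$$
\end{lem}

\begin{proof}
We must bound $\sum_mp_{k,m}(f(m)-f(l))$. If $k$ is large and $|m-k/4|\le k^{2/3}$, then $f(m)-f(l)$ is a sum of $O(k^{2/3})$ terms $\pm\Delta f(i)$ with $i\ge k/8$, so it is $O(k^{-\alpha-1/3})$. For any other $m$, both $2m$ and $2m-1$ are at distance at least $k^{2/3}$ from $k/2$. By Hoeffding's inequality \cite{Hoeffding},
$$2^{-k}\sum_{|j-k/2|\ge h}\binom kj\le2e^{-2h^2/k}\qquad(h>0),$$
so these $m$ have total weight $O(e^{-2k^{1/3}})$. As $f$ is bounded, their contribution is also $O(k^{-\alpha-1/3})$.
\end{proof}

\begin{prop}
\label{bounds}
For each $r\ge0$, we have $B_r(n)=O(n^{-\delta-r})$. Moreover, there is a constant $c>0$ such that $B(n)\ge c(n+1)^{-\delta}$ for all $n\in\N$.
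\end{prop}

\begin{proof}
Put $\alpha=\delta+r$ and $u(n)=(n+1)^\alpha B_r(n)$. For $n\ge r+2$, the recurrence \eqref{recurrence} becomes
$$u(n)=\sum_{0\le m\le n/2}q_{n,m}u(m),\qquad q_{n,m}=\Bigl(\frac{n+1}4\Bigr)^\alpha\frac{p_{n-r-1,m}}{(m+1)^\alpha}\ge0.$$
Lemma~\ref{average}, with $f(m)=(m+1)^{-\alpha}$ and $l=\lfloor n/4\rfloor$, shows that
$$\sum_mq_{n,m}=1+O(n^{-1/3}).$$
For $2^j<n\le2^{j+1}$ and $j$ large, this sum therefore differs from $1$ by at most $\eta_j=C2^{-j/3}<1$, where $C$ is a constant, and it involves only indices $m\le 2^j$. Hence, for all large $j$,
$$\max_{n\le2^{j+1}}|u(n)|\le(1+\eta_j)\max_{n\le2^j}|u(n)|.$$
As $\sum_j\eta_j$ converges, $u$ is bounded. When $r=0$, every $u(n)$ is positive, and in the same way
$$\min_{n\le2^{j+1}}u(n)\ge(1-\eta_j)\min_{n\le2^j}u(n)$$
for all large $j$. So in this case $u$ is also bounded away from $0$.
\end{proof}

\section{Passage to the limit}

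Extend each $B_r$ to a step function on $[0,\infty)$ by setting $B_r(y)=B_r(\lfloor y\rfloor)$.

\begin{prop}
\label{limit}
For each $r\ge0$, the limit
$$\psi_r(y)=\lim_{s\to\infty}4^{(\delta+r)s}B_r(4^sy),$$
taken over integers $s$, exists uniformly on compact subsets of $(0,\infty)$, and
\begin{equation}
\label{error}
B_r(y)=\psi_r(y)+O(y^{-\delta-r-1/3})\qquad(y\ge1).
\end{equation}
Each $\psi_r$ is differentiable, with $\psi_r'=\psi_{r+1}$.
\end{prop}

\begin{proof}
Again put $\alpha=\delta+r$. By Proposition~\ref{bounds} for $r$ and $r+1$, Lemma~\ref{average} applies to $f=B_r$. Taking $k=\lfloor4y\rfloor-r-1$ and $l=\lfloor y\rfloor$ and using \eqref{recurrence}, we get
$$4^\alpha B_r(4y)=B_r(y)+O(y^{-\alpha-1/3})$$
for large $y$, and hence for all $y\ge1$. Whenever $4^sy\ge1$, it follows that
$$4^{\alpha(s+1)}B_r(4^{s+1}y)-4^{\alpha s}B_r(4^sy)=O(4^{-s/3}y^{-\alpha-1/3}).$$
Summing over $s$ proves both the locally uniform convergence and \eqref{error}.

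For $0<y_1<y_2$, the relation $\Delta B_r=B_{r+1}$ gives
$$4^{\alpha s}\bigl(B_r(4^sy_2)-B_r(4^sy_1)\bigr)=\int_{4^{-s}\lfloor4^sy_1\rfloor}^{4^{-s}\lfloor4^sy_2\rfloor}4^{(\alpha+1)s}B_{r+1}(4^sy)\,dy.$$
The integrands converge locally uniformly to the locally bounded function $\psi_{r+1}$, so
$$\psi_r(y_2)-\psi_r(y_1)=\int_{y_1}^{y_2}\psi_{r+1}(y)\,dy.$$
This shows first that every $\psi_r$ is continuous, and then that $\psi_r'=\psi_{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $\psi=\psi_0$, and define
$$\omega(y)=y^\delta\psi(y)=\lim_{s\to\infty}(4^sy)^\delta B(4^sy).$$
The limit formula gives $\omega(4y)=\omega(y)$. By Proposition~\ref{limit}, $\omega$ is smooth, and by Proposition~\ref{bounds}, $\omega\ge c>0$. Therefore \eqref{error} yields
$$4^{-k}b_{2k}=B(k)=\omega(k)k^{-\delta}\bigl(1+O(k^{-1/3})\bigr).$$
The equality $b_{2k-1}=b_{2k}$ was proved in \S2.
\end{proof}

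\section{Asymptotics for other tilting representations}

The same function $\omega$ governs the powers of every non-trivial tilting representation. The following result contains the lower bound of \cite[Theorem 6.1]{Larsen}.

\begin{thm}
\label{General}
Let $W$ be a tilting representation of $G$ whose weights $w_1,\ldots,w_d$, listed with multiplicity, are not all zero. Put
$$\lambda=\frac1{2d}\sum_{j=1}^dw_j^2,\qquad\epsilon=\frac1d\sum_{j=1}^d(-1)^{w_j}.$$
Then
$$b_k^{G,W}\sim\frac{3-\epsilon^k}2\,\omega(\lambda k)(\lambda k)^{-\delta}d^k.$$
\end{thm}

We compare $W^{\otimes k}$ with a power of $V$ whose exponent is linear in $k$. Sheu \cite{Sheu} makes such a comparison, by means of partial fractions, to prove two-sided bounds in odd characteristic. Here we use polynomial approximation, for which we need a crude bound on $\nu$.

\begin{lem}
\label{crude}
If $f\in\R[x]$ has degree at most $n$, then
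$$|\nu(f)|\le(n+2)^2\max_{[-1,1]}|f|.$$
\end{lem}

\begin{proof}
For $m\ge1$, let $S_m(x)=(t^m-t^{-m})/(t-t^{-1})$, a polynomial of degree $m-1$, and let $v_m=\nu(S_m)$. We have $S_{2m}(x)=2xS_m(2x^2-1)$ and $S_{2m+1}+S_{2m-1}=2xS_{2m}$, so \eqref{twist} gives
$$v_1=1,\qquad v_{2m}=v_m=v_{2m+1}+v_{2m-1}.$$
These relations determine the $v_m$. Let $\sigma_m$ be Stern's sequence, defined by $\sigma_0=0$, $\sigma_1=1$, $\sigma_{2m}=\sigma_m$, and $\sigma_{2m+1}=\sigma_m+\sigma_{m+1}$. Since $\sigma_2-\sigma_0=1$ and
$$\sigma_{2m+1}-\sigma_{2m-1}=\sigma_{m+1}-\sigma_{m-1}=\sigma_{2m+2}-\sigma_{2m-2},$$
we have $v_m=\sigma_{m+1}-\sigma_{m-1}$. By induction $0\le\sigma_m\le m$, so $|v_m|\le m+1$.

Now write $f=\sum_{m=1}^{n+1}a_mS_m$. The functions $S_m(\cos\theta)=\sin m\theta/\sin\theta$ are orthonormal for the probability measure $\frac2\pi\sin^2\theta\,d\theta$ on $[0,\pi]$. Hence $|a_m|\le\max_{[-1,1]}|f|$, and summing over $m$ gives the stated bound.
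\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
Write the character of $W$ as $dQ(x)$, so that $Q(\cos\theta)=\frac1d\sum_je^{iw_j\theta}$. Then $Q(1)=1$, $Q'(1)=2\lambda$, and $Q(-1)=\epsilon$. As $W$ is filtered by Weyl modules, not all trivial, it has two weights differing by $2$, and so $|Q|<1$ on $(-1,1)$. (Compare \cite[Lemma 6.2]{Larsen}.)

Applying \eqref{odd} to the odd part of $Q^k$, we find that $d^{-k}b_k^{G,W}=\nu(F)$, where $F$ is the even polynomial
$$F(x)=(\tfrac12+x)Q(x)^k+(\tfrac12-x)Q(-x)^k.$$
If $\epsilon=\pm1$, then $Q(-x)=\epsilon Q(x)$. Otherwise $|\epsilon|\le\max_{[-1,0]}|Q|<1$. In either case there is a $\rho\in(0,1)$ such that, on $[0,1]$,
\begin{equation}
\label{F}
F(x)=h(x)Q(x)^k+O(\rho^k),\qquad h(x)=\tfrac12+x+\epsilon^k(\tfrac12-x).
\end{equation}

Let $k$ be large, and put $n=\lfloor\lambda k\rfloor$ and $z=x^2-1$. We regard $x=\sqrt{1+z}$ as a holomorphic function of $z$ near $0$. Since $\log Q(x)=\lambda z+O(|z|^2)$ and $\log x^2=z+O(|z|^2)$, the function
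$$h(x)Q(x)^kx^{-2n}=\sum_{r=0}^\infty c_rz^r$$
is bounded on the disk $|z|\le k^{-1/2}$ by a constant $C$ independent of $k$. The $c_r$ are real, $c_0=(3-\epsilon^k)/2\ge1$, and Cauchy's estimate gives $|c_r|\le Ck^{r/2}$. Define
$$P(x)=\sum_{r=0}^{23}c_rx^{2n}(x^2-1)^r.$$

We claim that $hQ^k-P=O(k^{-4})$ on $[0,1]$. Where $|z|\le k^{-2/3}$, its absolute value is at most $C\sum_{r\ge24}k^{-r/6}=O(k^{-4})$. For the remaining points, note that $(1-|Q(x)|)/(1-x^2)$ extends to a positive continuous function on $[0,1]$, so $|Q(x)|\le e^{-\gamma|z|}$ for some $\gamma>0$. Also $x^2\le e^{-|z|}$. Where $|z|\ge k^{-2/3}$, both $hQ^k$ and $P$ therefore decay uniformly faster than any power of $k$. This proves the claim.

By \eqref{F}, the even polynomial $F-P$, which has degree $O(k)$, is $O(k^{-4})$ on $[-1,1]$. Lemma~\ref{crude}, \eqref{moments}, and Proposition~\ref{bounds} now give
$$d^{-k}b_k^{G,W}=\sum_{r=0}^{23}c_rB_r(n)+O(k^{-2})=c_0B(n)+O(k^{-\delta-1/2}).$$
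Finally, $B(n)=B(\lambda k)\sim\omega(\lambda k)(\lambda k)^{-\delta}$ by \eqref{error}, and the error term is negligible because $\omega\ge c>0$.
\end{proof}

\end{document}
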